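\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,hypertexnames=false]{hyperref}

\newcommand{\LOCAL}{$\mathsf{LOCAL}$\xspace}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries Distributed Vertex Cover Reconfiguration\\ from One Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A batch reconfiguration schedule turns one vertex cover into another in a few parallel steps, without ever leaving an edge uncovered. Censor-Hillel, Maus, Romem-Peled and Tonoyan considered two covers of size at most $M$ whose symmetric difference induces a cactus. They showed that $O(\eps^{-1}\log^* n)$ rounds of the \LOCAL model suffice to compute a schedule with $O(\eps^{-1})$ batches in which no cover has more than $(1+\eps)M+3$ nodes.

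We give a short, self-contained proof of this theorem. The network is clustered only once, into subtrees of a spanning tree that prefers the edges of the cactus. Any partition into $q$ such subtrees cuts at most $2(q-1)$ cactus edges, which makes the separator decompositions of the original proof unnecessary. The proof also lowers the additive constant from $3$ to $2$, which is optimal.
\end{abstract}

\section{Introduction}

Suppose that the links of a network are watched by the nodes of a vertex cover $\alpha$, and that this duty is to be handed over to another vertex cover $\beta$. Switching on all of $\beta$ and then switching off the rest of $\alpha$ is safe and quick, but it can double the number of working nodes. Switching one node at a time can be far more economical, but it is slow. Censor-Hillel, Maus, Romem-Peled and Tonoyan~\cite{CMRT} introduced \emph{batch schedules} to study the range between these extremes. Each step of such a schedule switches an independent set of nodes. The schedule is an \emph{$(\eta,c)$-approximation} if at most $\eta\max\{|\alpha|,|\beta|\}+c$ nodes are working at any moment.

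\subsection{Our Contribution}

We give a simpler proof of the main result of~\cite{CMRT}, their Theorem~1.4.\footnote{Statement numbers refer to the arXiv version of~\cite{CMRT}.} It is stated there with additive constant $3$, and we prove it with constant $2$.

\begin{restatable}[Cactus Reconfiguration]{theorem}{thmMain}\label{thm:main}
Let $\eps>0$, and let $G$ be a connected $n$-node graph with vertex covers $\alpha,\beta$ for which $G[\alpha\oplus\beta]$ is a cactus. A monotone $O(1/\eps)$-batch $(1+\eps,2)$-approximation schedule from $\alpha$ to $\beta$ can be computed deterministically in $O(\log^*(n)/\eps)$ rounds of the \LOCAL model.
\end{restatable}

For $\eps\ge 1$ the two-step handover above suffices, so we assume $\eps<1$. All hidden constants are absolute. As noted in~\cite{CMRT}, the hypothesis holds for every pair of covers if $G$ is a cactus, or is chordal, even-hole-free or claw-free. No additive constant below $2$ works for all $\eps$, because a schedule between the two sides of a $4$-cycle must pass through the set of all four nodes.

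\subparagraph*{The original proof.}
The plan in~\cite{CMRT}, which we keep, is to let clusters of small diameter schedule themselves. One pays for every cluster, and for every edge of the cactus $H=G[\alpha\oplus\beta]$ that joins two clusters. Clustering $H$ can leave too many clusters, since $H$ may have many components. Clustering $G$ can cut too many edges of $H$. The original proof therefore does both. It clusters $H$, bounds the cut edges by passing to a minor, and extracts a separator (Lemma~C.4 there). It then clusters again in $G$ and removes the separator again (Lemma~C.2). The outcome is a \emph{small separator decomposition}, which has ghost nodes and possibly disconnected clusters. The schedules inside the clusters come from a concatenation lemma, a reduction to $2$-connected graphs and a compression theorem (Lemma~3.2, Theorem~B.1 and Theorem~1.1).

\subparagraph*{What becomes simpler.}
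Our main observation is that the two costs need not be controlled separately. Let $T$ be the spanning tree that Kruskal's algorithm builds when it scans the edges of $H$ first. Then \emph{every} partition of $T$ into $q$ subtrees cuts at most $2(q-1)$ edges of $H$ (Lemma~\ref{lem:cut}). It only remains to make $q$ small, and one run of the usual fragment merging for minimum spanning trees does that. The second clustering, the minor argument, and the separator decomposition with its ghost nodes and weak diameters all disappear.

The scheduling is also more direct. We order each cluster by peeling off end blocks, and cut the order into pieces of equal length. A single inequality, \eqref{eq:piece} below, takes the place of the compression theorem.

\subsection{Related Work}

We know of no proof of the theorem other than the one in~\cite{CMRT}. Besides the overall plan, we borrow three ideas from it: clusters in which the cover shrinks go before those in which it grows, boundary nodes are added at the start, and a connected set with few cover nodes has small diameter. That paper also proves lower bounds and results for other graph classes, which we do not revisit.

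The sequential bound for cacti, Lemma~\ref{lem:order}, is due to Ito, Nooka and Zhou~\cite{INZ}. Our proof of it builds the order from both ends, as do Mouawad, Nishimura, Raman and Siebertz~\cite{MNRS}.

Lemma~\ref{lem:merge} is a variant of the controlled version~\cite{GKP,KP} of the algorithm of Gallager, Humblet and Spira~\cite{GHS}; see Elkin~\cite{Elkin} for an exposition. We measure a fragment by its number of cover nodes, and we merge directly from a coloring instead of first computing a matching. Giving a subgraph priority in a spanning tree computation is also a familiar device, see e.g.~\cite{Thurimella}. Our contribution is its use to obtain few clusters and few cut edges at once. Fast low-diameter decompositions are known for all proper minor-closed classes~\cite{CHW,Chang}, but applied to $H$ they leave at least one cluster per component.

\subparagraph*{Roadmap.}
Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:schedules} turns an arbitrary partition of the nodes into a schedule. Section~\ref{sec:distributed} computes a good partition and proves Theorem~\ref{thm:main}. None of the results cited above is used as a black box.

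\section{Problem Statement, Definitions, and Notation}\label{sec:defs}

Throughout, $G=(V,E)$, $\alpha$ and $\beta$ are as in Theorem~\ref{thm:main}, and $\oplus$ denotes symmetric difference. A \emph{cactus} is a graph, not necessarily connected, whose cycles are pairwise edge-disjoint.

\begin{definition}[Schedule, \cite{CMRT}]
An \emph{$\ell$-batch schedule} is a sequence $\alpha=V_0,V_1,\dots,V_\ell=\beta$ of vertex covers of $G$ in which each \emph{batch} $V_i\oplus V_{i+1}$ is an independent set. Its \emph{cost} is $\max_i|V_i\cup V_{i+1}|$. It is an \emph{$(\eta,c)$-approximation} if the cost is at most $\eta M+c$, where $M=\max\{|\alpha|,|\beta|\}$. It is \emph{monotone} if no node lies in two batches.
\end{definition}

\subparagraph*{The LOCAL model.}
The nodes of $G$ have distinct $O(\log n)$-bit IDs and exchange messages of arbitrary size with their neighbors in synchronous rounds. Initially a node knows $\eps$, the length of the IDs, and whether it belongs to $\alpha$ and to $\beta$. In the end it must know which batches contain it.

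\subparagraph*{Parameters and notation.}
Put $A=\alpha\setminus\beta$, $B=\beta\setminus\alpha$, $D=A\cup B$ and $H=G[D]$. Each of $A$ and $B$ avoids a vertex cover and is therefore independent, so $H$ is a bipartite cactus. The \emph{weight} of a set $U\subseteq V$ is
\[
w(U)=|U\cap B|-|U\cap A| ,
\]
the amount by which the cover grows when $U$ is reconfigured. Note that $|\alpha|+w(D)=|\beta|$ and $|D|\le 2M$. We specify a schedule by giving each node of $D$ a time \emph{slot}.

\begin{observation}\label{obs:slots}
Let $t\colon D\to\{1,\dots,\ell\}$ satisfy $t(b)\le t(a)$ for all adjacent $a\in A$ and $b\in B$. For $j=1,\dots,\ell$, add the $B$-nodes of slot $j$ in one batch and remove the $A$-nodes of slot $j$ in the next. This is a monotone $2\ell$-batch schedule, and its cost is the largest size of the cover after an adding batch.
\end{observation}

\begin{proof}
Each batch lies in $A$ or in $B$, so it is independent. An edge with an endpoint in $\alpha\cap\beta$ is always covered. Any other edge joins some $a\in A$ to some $b\in B$, and $b$ enters before $a$ leaves. Finally, each set $V_i\cup V_{i+1}$ is the cover after an adding batch.
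\end{proof}

\section{Sequential and Batch Schedules}\label{sec:schedules}

We first find a good order for the nodes of a single cluster.

\begin{lemma}[Sequential Order]\label{lem:order}
Every set $U\subseteq D$ can be ordered so that each edge of $H[U]$ has its $B$-endpoint first, and each prefix has weight at most $\max\{0,w(U)\}+2$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the empty set being trivial. Let $K$ be the node set of an end block of a component of $H[U]$, so that at most one node of $K$ has neighbors in $U\setminus K$. A $2$-connected graph other than a cycle contains a cycle with an ear, and hence two cycles that share an edge. Thus $K$ is an isolated node, an edge, or an even cycle. In the last two cases $w(K)=0$. Order an edge with its $B$-endpoint first, and order a cycle $b_1a_1b_2a_2\cdots b_ra_r$, where $a_i\in A$ and $b_i\in B$, as
\[
b_1,\quad b_2,a_1,\quad b_3,a_2,\quad\dots,\quad b_r,a_{r-1},\quad a_r .
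\]
In all three cases the edges inside $K$ have their $B$-endpoint first, and the prefixes of $K$ have weight at most $2$. Order $U\setminus K$ by induction.

If $K$ is an isolated $B$-node, or if an $A$-node of $K$ has a neighbor in $U\setminus K$, put $K$ \emph{last}. No $B$-node of $K$ has a neighbor in $U\setminus K$, so all edges are ordered correctly. Every prefix has weight at most $\max\{0,w(U\setminus K)\}+2$, which suffices because $w(K)\ge 0$.

Otherwise put $K$ \emph{first}. No $A$-node of $K$ has a neighbor in $U\setminus K$, so all edges are again ordered correctly. A prefix that extends beyond $K$ has weight at most $w(K)+\max\{0,w(U\setminus K)\}+2=\max\{w(K),w(U)\}+2$, which suffices because $w(K)\le 0$.
\end{proof}

Next we run these orders in parallel. Given a partition of $V$ into \emph{clusters}, call an edge \emph{cut} if its endpoints lie in different clusters.

\begin{lemma}[Schedule from a Partition]\label{lem:schedule}
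Suppose that a partition of $V$ into $q$ clusters cuts $x$ edges of $H$. For every integer $k\ge1$ there is a monotone $4k$-batch schedule of cost at most $M+2M/k+2q+x$. If each cluster induces a subgraph of diameter at most $d$, the schedule can be computed from the partition in $O(d+1)$ rounds.
\end{lemma}

\begin{proof}
For each cluster $C$, order $C\cap D$ by Lemma~\ref{lem:order}, and split the order into $k$ consecutive, possibly empty \emph{pieces} of at most $\lceil |C\cap D|/k\rceil$ nodes each. Call $C$ \emph{early} if $w(C)\le0$ and \emph{late} otherwise. Give the pieces of an early cluster the slots $1,\dots,k$, and those of a late cluster the slots $k+1,\dots,2k$. Finally, move the $B$-endpoint of every cut edge of $H$ to slot $1$. The condition of Observation~\ref{obs:slots} now holds both inside the clusters and on the cut edges. A node finds its slot by learning its cluster and its own neighbors, with all choices resolved by IDs.

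\textbf{Cost.} The final move enlarges each set of the schedule by at most $x$ nodes, so we bound the sizes without it. Consider the moment after the adding batch of slot $j$. Let $C$ be a cluster that has a piece $Q$ in this slot, and let $P$ be the union of its earlier pieces. The net growth inside $C$ so far is
\begin{equation}\label{eq:piece}
w(P)+|Q\cap B| \;=\; w(P\cup Q)+|Q\cap A| \;\le\; \max\{0,w(C)\}+2+|C\cap D|/k .
\end{equation}
The inequality holds because both $P$ and $P\cup Q$ are prefixes, and the smaller of $|Q\cap A|$ and $|Q\cap B|$ is at most $\lfloor|Q|/2\rfloor\le|C\cap D|/k$.

If $j\le k$, the late clusters are untouched, and \eqref{eq:piece} applies to the early ones with $\max\{0,w(C)\}=0$. The size is then at most $|\alpha|+2q+|D|/k$. If $j>k$, each early cluster has contributed exactly $w(C)$, and \eqref{eq:piece} applies to the late ones with $\max\{0,w(C)\}=w(C)$. The size is then at most $|\alpha|+w(D)+2q+|D|/k=|\beta|+2q+|D|/k$. The claim follows from $|D|\le 2M$.
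\end{proof}

\section{Distributed Computation of Schedules}\label{sec:distributed}

By Lemma~\ref{lem:schedule}, we need a partition into clusters of small diameter for which both $q$ and $x$ are small. We first show how to bound $x$ in terms of $q$, and then make $q$ small.

\subsection{Fragments Cut Few Cactus Edges}

Sort the edges of $G$ so that those of $H$ come first, ordering each of the two groups by the IDs of the endpoints. Scan the edges in this order, and keep an edge unless it closes a cycle with edges already kept. Since $G$ is connected, the kept edges form a spanning tree $T$. A \emph{fragment} is the node set of a subtree of $T$. The algorithm never computes the whole of $T$.

\begin{lemma}[Cut Edges]\label{lem:cut}
A partition of $V$ into $q$ fragments cuts at most $2(q-1)$ edges of $H$.
\end{lemma}

\begin{proof}
Exactly $q-1$ edges of $T$ are cut. Let $e$ be a cut edge of $H$ that is not in $T$. It closes a cycle $Z_e$ with earlier edges of $T$, and these belong to $H$ by the choice of the order. A cycle cannot have exactly one cut edge, so $Z_e$ contains a cut edge of $T$. Different edges $e$ give different cycles $Z_e$ of the cactus $H$, and such cycles are edge-disjoint. Hence there are at most $q-1$ choices for $e$.
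\end{proof}

\subsection{Computing the Fragments}

Symmetry is broken by the classical color reduction of Cole and Vishkin, whose proof we recall.

\begin{fact}[\cite{CV,GPS}]\label{fact:color}
A loopless directed graph with out-degrees at most $1$ and distinct $O(\log n)$-bit IDs can be properly colored with the colors $0,\dots,5$ in $O(\log^* n)$ deterministic rounds.
\end{fact}

\begin{proof}
Start with the IDs as colors. In each round, a node finds the lowest bit position $i\ge 0$ at which its color differs from that of its out-neighbor, taking $i=0$ if it has no out-neighbor. Its new color is $2i$ plus its own $i$-th bit. If the two ends of an arc choose the same $i$, their bits differ, so the coloring stays proper. Colors below $2^L$ become colors below $2L$, so all colors are below $6$ after $O(\log^* n)$ rounds.
\end{proof}

\begin{lemma}[Fragment Merging]\label{lem:merge}
Let $k$ be a power of two. A partition of $V$ into at most $\max\{1,|\alpha|/k\}$ fragments of diameter $O(k)$ can be computed deterministically in $O(k\log^* n)$ rounds.
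\end{lemma}

\begin{proof}
Start with singleton fragments, each node being its own leader, and run phases $s=1,2,4,\dots,k$. In phase $s$, call a fragment \emph{small} if it differs from $V$ and has fewer than $s$ nodes of $\alpha$. The phase has two parts.
\begin{enumerate}
\item Each small fragment selects the first edge leaving it, in the sorted order, and points to the fragment at the other end. Color the small fragments by applying Fact~\ref{fact:color} to the pointers among them.
\item In steps $c=0,\dots,5$, each fragment of color $c$ that has not yet taken part in a merge in this phase joins the current fragment at the other end of its edge, and adopts that fragment's leader.
\end{enumerate}
The first edge leaving a set belongs to $T$, since a cycle that it closed with earlier edges would leave the set by one of those. Merging therefore produces fragments.

\textbf{Number of fragments.} We show by induction that no fragment is small at the end of a phase. At the start of phase $s$, any two adjacent fragments together contain at least $s$ nodes of $\alpha$. For $s=1$ this holds because $\alpha$ is a vertex cover, and for $s>1$ each of them contains at least $s/2$ by the previous phase. So the result of a merge is never small, and every small fragment has merged by the end of the step of its color. After phase $k$, either $V$ is the only fragment or every fragment has at least $k$ nodes of $\alpha$.

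\textbf{Diameter.} A fragment that is joined in some step does not itself join another in that step: it was not small, or it has already merged, or it has a different color. A joining fragment is small. Its paths have at most $2(s-1)$ edges, since every edge of a path has an endpoint in $\alpha$ and a node lies on at most two of these edges. Each step thus increases the largest distance from a node to its leader, measured inside the fragment, by less than $2s$. Throughout phase $s$ this distance is at most $12(1+2+4+\dots+s)<24s$.

\textbf{Runtime.} By the diameter bound, selecting the edges, simulating one round of the coloring, and performing one step each take $O(s)$ rounds in $G$. Phase $s$ takes $O(s\log^* n)$ rounds, and the sum over all phases is $O(k\log^* n)$.
\end{proof}

\subsection{Cactus Reconfiguration (Proof of Theorem~\ref{thm:main})}

\thmMain*

\begin{proof}
Let $k$ be the power of two with $6/\eps\le k<12/\eps$. In $O(k\log^* n)$ rounds, Lemma~\ref{lem:merge} partitions $V$ into $q$ fragments of diameter $O(k)$, where $q-1\le M/k$. By Lemma~\ref{lem:cut}, at most $2(q-1)$ edges of $H$ are cut. In $O(k)$ further rounds, Lemma~\ref{lem:schedule} gives a monotone schedule with $4k<48/\eps$ batches and cost at most
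\[
M+\frac{2M}{k}+2q+2(q-1)\;=\;M+\frac{2M}{k}+4(q-1)+2\;\le\;\Bigl(1+\frac6k\Bigr)M+2\;\le\;(1+\eps)M+2 .\qedhere
\]
\end{proof}

\end{document}
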